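\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tpart}{\tau_{\mathrm{part}}}
\newcommand{\tind}{\tau_{\mathrm{ind}}}

\begin{document}
\title{\bf\Large A short proof of the phase transition for\\
degenerate Tur\'an problems in $p$-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex_p(n,\cF)$ be the largest possible value of $\sum_v d(v)^p$ in an
$\cF$-free $r$-uniform hypergraph with $n$ vertices. Extending work of F\"uredi
and K\"undgen on graphs, Gao, Liu, Ma and Pikhurko proved upper bounds on
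$\ex_p(n,\cF)$ for degenerate $\cF$ that change form at a threshold $p_\ast$,
with an explicit leading constant when $p>p_\ast$.

We give a short, self-contained proof of their theorem in full. It consists of
two counting bounds on the largest degrees and a comparison with the series
$\sum_i i^{-p/p_\ast}$, and it needs no regularization, random sampling or
earlier extremal result. The same comparison gives their bound at $p=p_\ast$.
As a by-product, we show that $\ex_p(n,\cF)/n^{p(r-1)}$ converges when
$p>p_\ast\ge 1$.
\end{abstract}

\section{Introduction}\label{SEC:intro}

An \textbf{$r$-graph} $\cH$ is a collection of $r$-element subsets, called
edges, of a finite vertex set $V(\cH)$. We write $|\cH|$ for the number of edges
and $d_{\cH}(v)$ for the \textbf{degree} of a vertex $v$. For real $p\ge 1$, the
\textbf{$p$-norm} of $\cH$ is
\begin{align*}
    \norm{\cH}_p \coloneqq \sum_{v\in V(\cH)} d_{\cH}(v)^p .
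\end{align*}
Let $\cF$ be a family of $r$-graphs, each with at least one edge. An $r$-graph
with no subgraph isomorphic to a member of $\cF$ is \textbf{$\cF$-free}. The
\textbf{Tur\'an number} $\ex(n,\cF)$ and the \textbf{$p$-norm Tur\'an number}
$\ex_p(n,\cF)$ are the maxima of $|\cH|$ and of $\norm{\cH}_p$, respectively,
over all $\cF$-free $r$-graphs $\cH$ with $n$ vertices. The systematic study of
the latter function goes back to Caro--Yuster~\cite{CY00}.

This note concerns \textbf{degenerate} families, those with
$\ex(n,\cF)=o(n^r)$. Such a family has an $r$-partite member, since otherwise
every complete $r$-partite $r$-graph would be $\cF$-free. The \textbf{partition
number} $\tpart(\cF)$ is the least size of a part in an $r$-partition of a
member of $\cF$. The \textbf{independent covering number} $\tind(\cF)$ is the
least size of a set that meets every edge of some $r$-partite member of $\cF$ in
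exactly one vertex. For graphs, such a set is the same thing as one side of a
bipartition, so the two numbers agree when $r=2$.

For graphs with $\ex(n,\cF)=O(n^{1+\alpha})$, F\"uredi--K\"undgen~\cite{FK06}
showed that $\ex_p(n,\cF)$ is $O(n^{1+p\alpha})$ when $p<\frac{1}{1-\alpha}$ and
$O(n^p)$ when $p>\frac{1}{1-\alpha}$, with an extra factor of $\log n$ at the
threshold. Gao--Liu--Ma--Pikhurko~\cite{GLMP} extended this to all uniformities
and obtained a leading constant above the threshold, which is sharp for graphs.
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.2]{GLMP}}]\label{THM:main}
    Fix an integer $r\ge 2$ and reals $\alpha\in[r-2,r-1)$ and $p>1$, and put
    $p_\ast\coloneqq\frac{1}{r-1-\alpha}$. Every family $\cF$ of $r$-graphs with
    $\ex(n,\cF)=O(n^{1+\alpha})$ has the following properties.
    \begin{enumerate}[label=(\roman*)]
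        \item\label{THM:main-1} If $p<p_\ast$, then
        $\ex_p(n,\cF)\le C_{\cF}\, n^{1+p\alpha}$ for some $C_{\cF}$
        independent of $n$.
        \item\label{THM:main-2} If $p>p_\ast$, then
        $\ex_p(n,\cF)\le\left(\tpart(\cF)-1+o(1)\right)\binom{n}{r-1}^p$.
        \item\label{THM:main-3} If $p>p_\ast$ and $r=2$, then
        $\ex_p(n,\cF)=\left(\tind(\cF)-1+o(1)\right)n^p$.
    \end{enumerate}
\end{theorem}

Their bound at the threshold has a separate proof in~\cite{GLMP}. Here it takes
one extra line.

\begin{theorem}[{\cite[Theorem~1.3]{GLMP}}]\label{THM:critical}
    With $r$, $\alpha$, $p_\ast$ and $\cF$ as in Theorem~\ref{THM:main}, we have
    $\ex_{p_\ast}(n,\cF)=O\left(n^{p_\ast(r-1)}\log n\right)$.
\end{theorem}

In~\cite{GLMP}, part~\ref{THM:main-1} rests on a $p$-norm version of the
Erd\H{o}s--Simonovits regularization theorem, which is proved by iterated random
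sampling. For part~\ref{THM:main-2}, the vertices of degree at least
$n^{r-1-\delta}$ are handled by a hypergraph Zarankiewicz bound and then
deleted. Minkowski's inequality controls the effect of the deletion, and
part~\ref{THM:main-1} is applied to what remains, with an auxiliary exponent.
Hu--Lan--Liu~\cite{HLL26} follow the same route in their recent stability
theorem for graphs.

We work instead with the degree sequence $d_1\ge\dots\ge d_n$ of the given
$r$-graph. A covering argument shows that $d_i=O(n^{r-1}i^{-1/p_\ast})$ for all
$i$ simultaneously, so the threshold is the point beyond which
$\sum_i i^{-p/p_\ast}$ converges. When the series converges, a \emph{bounded}
number of vertices account for the $p$-norm up to an error of
$\varepsilon n^{p(r-1)}$. For a bounded number of vertices, a double count gives
the constant $\tpart(\cF)-1$.

\medskip
\noindent\textbf{Remarks.}
\begin{itemize}
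    \item As far as we recall, bounding the ordered degrees and summing is the
    approach of F\"uredi--K\"undgen for graphs. (We quote their results
    from~\cite{GLMP} and have not rechecked the original.) We claim no novelty
    for the case $r=2$ of Lemma~\ref{LEMMA:decay} or for the orders of magnitude
    that it implies. For general $r$, estimates close to Lemma~\ref{LEMMA:decay}
    are obtained by sampling in~\cite[Proposition~2.10 and Claim~4.3]{GLMP}. They
    are used there at $p=p_\ast$ and to count the vertices of very large degree.
    \item The double count in Lemma~\ref{LEMMA:top} is a qualitative form of the
    arguments of K\H{o}v\'ari--S\'os--Tur\'an~\cite{KST54} and
    Erd\H{o}s~\cite{Erdos64}, and it takes the place
    of~\cite[Claim~4.4]{GLMP}. Our contribution is the observation that these
    two elementary estimates, joined at a fixed position in the degree sequence,
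    already give all of Theorem~\ref{THM:main}.
    \item As in~\cite{GLMP}, the exponent $p$ is fixed before $C_{\cF}$ is
    chosen. Our proof gives $C_{\cF}=A^p/(1-p/p_\ast)$ with $A$ independent of
    $p$.
\end{itemize}

Section~\ref{SEC:prelim} fixes notation, and Section~\ref{SEC:degrees} contains
the two estimates. Theorems~\ref{THM:main} and~\ref{THM:critical} are deduced in
Section~\ref{SEC:proof}. Section~\ref{SEC:remarks} records two further
consequences.

\section{Preliminaries}\label{SEC:prelim}

The vertices of an $n$-vertex $r$-graph $\cH$ are always labelled
$v_1,\dots,v_n$ so that their degrees $d_i\coloneqq d_{\cH}(v_i)$ satisfy
$d_1\ge\dots\ge d_n$. We put $U_k\coloneqq\{v_1,\dots,v_k\}$. The \textbf{link}
of a vertex $v$ is the $(r-1)$-graph
$L(v)\coloneqq\{e\setminus\{v\}\colon v\in e\in\cH\}$. Thus
$d_i=|L(v_i)|\le\binom{n}{r-1}$.

We write $K^r_{s,t,\dots,t}$ for the complete $r$-partite $r$-graph with one part
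of size $s$ and $r-1$ parts of size $t$. We allow $r=1$, in which case it
consists of $s$ one-element edges. Asymptotic notation refers to $n\to\infty$
with all other parameters fixed, and it is uniform in $\cH$.

\section{Two bounds on the largest degrees}\label{SEC:degrees}

The first lemma shows that the degree sequence decays polynomially.

\begin{lemma}\label{LEMMA:decay}
    Let $r$, $\alpha$, $p_\ast$ and $\cF$ be as in Theorem~\ref{THM:main}. There
    is a constant $A$ such that every $\cF$-free $r$-graph $\cH$ on $n$ vertices
    satisfies
    \begin{align*}
        d_k\le A\, n^{r-1}k^{-1/p_\ast}
        \quad\text{for all}\quad 1\le k\le n.
    \end{align*}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:decay}]
    Choose $C$ with $\ex(m,\cF)\le Cm^{1+\alpha}$ for all $m\ge 1$. Split
    $V(\cH)$ into $\lceil n/k\rceil\le 2n/k$ blocks of size at most $k$. Every
    edge that meets $U_k$ lies in the union of $U_k$ and $r-1$ blocks, not
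    necessarily distinct. Such a union has at most $rk$ vertices, so it spans at
    most $C(rk)^{1+\alpha}$ edges. Each edge contributes at most $r$ to
    $d_1+\dots+d_k$, and therefore
    \begin{align*}
        k\,d_k\le d_1+\dots+d_k
        \le r\left(\frac{2n}{k}\right)^{r-1}C(rk)^{1+\alpha}.
    \end{align*}
    Dividing by $k$ gives the lemma with $A\coloneqq 2^{r-1}r^{2+\alpha}C$.
\end{proof}

The second lemma gives a more precise bound for a fixed number of vertices. Its
second part is the qualitative form of Erd\H{o}s's theorem~\cite{Erdos64}, which
the induction proves along the way.

\begin{lemma}\label{LEMMA:top}
    Fix positive integers $r,s,t$. Every $K^r_{s,t,\dots,t}$-free $r$-graph $\cH$
    on $n$ vertices satisfies
    \begin{enumerate}[label=(\alph*)]
        \item\label{LEMMA:top-a}
        $d_1+\dots+d_k\le(s-1+o(1))\binom{n}{r-1}$ for every fixed $k$, and
        \item\label{LEMMA:top-b} $|\cH|=o(n^r)$.
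    \end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:top}]
    For each $r$, part~\ref{LEMMA:top-a} implies part~\ref{LEMMA:top-b}. Indeed,
    the average degree is at most $(d_1+\dots+d_k)/k$, so $|\cH|\le sn^r/k$ for
    large $n$, and $k$ is arbitrary.

    We prove~\ref{LEMMA:top-a} by induction on $r$, for all $s$ and $t$. If
    $r=1$, then $\cH$ has at most $s-1$ edges, as required. Let $r\ge 2$. The sum
    $d_1+\dots+d_k$ counts each $(r-1)$-set once for each of the links
    $L(v_1),\dots,L(v_k)$ containing it. A set that is counted more than $s-1$
    times belongs to $L(S)\coloneqq\bigcap_{v\in S}L(v)$ for some $s$-set
    $S\subseteq U_k$, and it is counted at most $k$ times. Hence
    \begin{align*}
        d_1+\dots+d_k
        \le (s-1)\binom{n}{r-1}+k\sum_{S\in\binom{U_k}{s}}|L(S)|.
    \end{align*}
    The edges of $L(S)$ avoid $S$, so a copy of $K^{r-1}_{t,\dots,t}$ in $L(S)$
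    would form, together with $S$, a copy of $K^r_{s,t,\dots,t}$ in $\cH$. Thus
    $L(S)$ is $K^{r-1}_{t,\dots,t}$-free, and $|L(S)|=o(n^{r-1})$
    by~\ref{LEMMA:top-b} for $r-1$. Since $k$ is fixed, \ref{LEMMA:top-a}
    follows.
\end{proof}

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:critical}}
\label{SEC:proof}

\begin{proof}[Proof of Theorems~\ref{THM:main} and~\ref{THM:critical}]
    Let $\cH$ be an $\cF$-free $r$-graph on $n\ge r$ vertices. By
    Lemma~\ref{LEMMA:decay},
    \begin{align*}
        \norm{\cH}_p\le A^p\,n^{p(r-1)}\sum_{i=1}^n i^{-p/p_\ast}.
    \end{align*}
    If $p<p_\ast$, the sum is at most
    $\int_0^n x^{-p/p_\ast}\,dx=n^{1-p/p_\ast}/(1-p/p_\ast)$. This proves
    Theorem~\ref{THM:main}~\ref{THM:main-1}, because
    $p(r-1)+1-p/p_\ast=1+p\alpha$. If $p=p_\ast$, the sum is at most $1+\ln n$,
    which proves Theorem~\ref{THM:critical}.

    Now let $p>p_\ast$, and put $s\coloneqq\tpart(\cF)$ and
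    $N\coloneqq\binom{n}{r-1}$. Since $n^{r-1}\le r^rN$,
    Lemma~\ref{LEMMA:decay} gives, for every $k$,
    \begin{align}\label{equ:tail}
        \sum_{k<i\le n}d_i^p\le\varepsilon_k N^p,
        \quad\text{where}\quad
        \varepsilon_k\coloneqq(Ar^r)^p\sum_{i=k+1}^{\infty}i^{-p/p_\ast}.
    \end{align}
    The number $\varepsilon_k$ does not depend on $n$, and $\varepsilon_k\to 0$
    as $k\to\infty$ because the series converges. By the definition of $s$, some
    member of $\cF$ is a subgraph of $K^r_{s,t,\dots,t}$ for some $t$, so $\cH$
    is $K^r_{s,t,\dots,t}$-free. Using $d_i\le N$ and
    Lemma~\ref{LEMMA:top}~\ref{LEMMA:top-a}, we obtain, for every fixed $k$,
    \begin{align*}
        \norm{\cH}_p
        \le N^{p-1}(d_1+\dots+d_k)+\varepsilon_kN^p
        \le\left(s-1+\varepsilon_k+o(1)\right)N^p.
    \end{align*}
    Thus $\limsup_{n\to\infty}\ex_p(n,\cF)/N^p\le s-1+\varepsilon_k$. Letting
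    $k\to\infty$ proves Theorem~\ref{THM:main}~\ref{THM:main-2}.

    Finally, let $r=2$, so that $s=\tind(\cF)$ and $N=n$. Every subgraph of
    $K_{s-1,n-s+1}$ has a bipartition with a side of size less than $s$, so this
    graph is $\cF$-free. Its $p$-norm is at least $(s-1)(n-s+1)^p$. Together
    with~\ref{THM:main-2}, this proves Theorem~\ref{THM:main}~\ref{THM:main-3}.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

The tail bound~\eqref{equ:tail} has two further consequences. In both, we keep
the hypotheses of Theorem~\ref{THM:main}, assume that $p>p_\ast$, and use $s$,
$N$ and $\varepsilon_k$ as above.

For $r\ge 3$, Gao--Liu--Ma--Pikhurko~\cite[Problem~7.1]{GLMP} ask whether
$\ex_p(n,\cF)/n^{p(r-1)}$ has a limit above the threshold, and what the limit is.
The averaging method of Katona--Nemetz--Simonovits~\cite{KNS64}, applied with the
vertices of largest degree held fixed, answers the first question in the range of
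Theorem~\ref{THM:main}.

\begin{proposition}\label{PROP:limit}
    The sequence $f(n)\coloneqq\ex_p(n,\cF)/\binom{n}{r-1}^p$ converges.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:limit}]
    The sequence is bounded by Theorem~\ref{THM:main}. Let $k+r\le m\le n$, and
    let $\cH$ attain $\ex_p(n,\cF)$. Take a uniformly random $(m-k)$-set
    $W\subseteq V(\cH)$, and let $\cH'$ be the subgraph induced on some $m$-set
    containing $U_k\cup W$. For $i\le k$, the degree of $v_i$ in $\cH'$ is at
    least the number of edges of $L(v_i)$ inside $W$, which has mean
    $\binom{m-k}{r-1}d_i/N$. Jensen's inequality and~\eqref{equ:tail} give
    \begin{align*}
        \ex_p(m,\cF)\ge\mathbb{E}\norm{\cH'}_p
        \ge\binom{m-k}{r-1}^p\sum_{i\le k}\frac{d_i^p}{N^p}
        \ge\binom{m-k}{r-1}^p\left(f(n)-\varepsilon_k\right).
    \end{align*}
    Letting first $n$, then $m$, and then $k$ tend to infinity, we get
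    $\liminf f\ge\limsup f$.
\end{proof}

The second consequence is a stability statement. For $r=2$ it is due to
Hu--Lan--Liu~\cite[Theorem~1.2]{HLL26}.

\begin{proposition}\label{PROP:stability}
    Let $s\ge 2$. If $\cH$ is an $\cF$-free $r$-graph on $n$ vertices with
    $\norm{\cH}_p\ge(s-1-o(1))N^p$, then $d_{s-1}=(1-o(1))N$ and $d_s=o(N)$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:stability}]
    Put $x_i\coloneqq d_i/N\in[0,1]$. For every fixed $k\ge s$,
    Lemma~\ref{LEMMA:top}~\ref{LEMMA:top-a} and~\eqref{equ:tail} give
    \begin{align*}
        x_s\left(1-x_s^{p-1}\right)
        \le\sum_{i\le k}\left(x_i-x_i^p\right)
        \le\varepsilon_k+o(1),
    \end{align*}
    so the left side is $o(1)$. The same lemma with $k=s$ gives
    $x_s\le 1-1/s+o(1)$, and hence $x_s=o(1)$. Since
    $\sum_{i\ge s}x_i^p\le kx_s^p+\varepsilon_k$ for every $k$, this sum is also
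    $o(1)$. Therefore $x_1^p+\dots+x_{s-1}^p\ge s-1-o(1)$, which forces
    $x_{s-1}=1-o(1)$.
\end{proof}

We do not determine the limit in Proposition~\ref{PROP:limit} for $r\ge 3$. Nor
does our argument decide whether the logarithm in Theorem~\ref{THM:critical} can
be dropped, as conjectured in~\cite{FK06,GLMP}. Here the logarithm comes from the
harmonic series, so removing it would require showing that
Lemma~\ref{LEMMA:decay} cannot be nearly tight at many scales of $k$ in the same
$r$-graph.

\begin{thebibliography}{GLMP25}

\bibitem[CY00]{CY00}
Y.~Caro and R.~Yuster.
\newblock A Tur\'an type problem concerning the powers of the degrees of a graph.
\newblock \emph{Electron. J. Combin.}, 7:R47, 2000.

\bibitem[Erd64]{Erdos64}
P.~Erd\H{o}s.
\newblock On extremal problems of graphs and generalized graphs.
\newblock \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem[FK06]{FK06}
Z.~F\"uredi and A.~K\"undgen.
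\newblock Moments of graphs in monotone families.
\newblock \emph{J. Graph Theory}, 51:37--48, 2006.

\bibitem[GLMP25]{GLMP}
J.~Gao, X.~Liu, J.~Ma, and O.~Pikhurko.
\newblock Phase transition of degenerate Tur\'an problems in $p$-norms.
\newblock \emph{SIAM J. Discrete Math.}, 2025.
\newblock Statement numbers refer to arXiv:2411.15579.

\bibitem[HLL26]{HLL26}
P.~Hu, T.~Lan, and H.~Liu.
\newblock On degree powers in the degenerate Tur\'an problem.
\newblock arXiv:2608.08838, 2026.

\bibitem[KNS64]{KNS64}
G.~Katona, T.~Nemetz, and M.~Simonovits.
\newblock On a problem of Tur\'an in the theory of graphs.
\newblock \emph{Mat. Lapok}, 15:228--238, 1964.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
\newblock On a problem of K.~Zarankiewicz.
\newblock \emph{Colloq. Math.}, 3:50--57, 1954.

\end{thebibliography}
\end{document}
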